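\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cU{\mathcal{U}}
\newcommand\fodd{\mathcal{F}_{\mathrm{odd}}}
\newcommand\vf{\mathrm{VF}}
\newcommand\inter{\mathrm{int}}
\newcommand\lev{\mathrm{lev}}

\title{An approximation scheme for packing odd cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd cycle packing number of an undirected graph is the largest number of odd cycles no two of which share a vertex.
It is NP-hard to compute, even in planar graphs.
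We show that in planar graphs the problem has a polynomial-time approximation scheme.
The best previous guarantee was $3+\varepsilon$, due to Schlomberg, Thiele and Vygen.
The proof rests on an exact description of the packing number in terms of the distances between odd faces.
\end{abstract}

\section{Introduction}

For an undirected graph $G$, let $\nu(G)$ be the maximum number of pairwise vertex-disjoint odd cycles.
An \emph{odd cycle transversal} is a vertex set that meets all odd cycles, and $\tau(G)$ is the minimum size of such a set.
Clearly $\nu\le\tau$.
For arbitrary cycles, Erd\H{o}s and P\'osa~\cite{EP} bounded the transversal number by a function of the packing number.
Reed~\cite{Reed} showed that for odd cycles such a bound fails in general but holds in planar graphs.
There the ratio $\tau/\nu$ was bounded by $10$ by Fiorini, Hardy, Reed and Vetta~\cite{FHRV}, by $6$ by Kr\'al', Sereni and Stacho~\cite{KSS}, and by $4$ by Puhlmann and Schlomberg~\cite{PS}.

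Computing $\nu$ is NP-hard in planar graphs~\cite{Hardy}, and the constructive proofs in~\cite{KSS,PS} give approximation algorithms with guarantees $6$ and $4$.
The best known guarantee is $3+\varepsilon$, due to Schlomberg, Thiele and Vygen~\cite{STV}.
An algorithm that compares its output to a transversal, or to the natural linear program, cannot achieve a guarantee below $2$: the graph $K_4$ has $\nu=1$, while $\tau$ and the fractional packing number equal $2$.
We show that every constant above $1$ can nevertheless be achieved.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$ there is a polynomial-time algorithm that, given a planar graph $G$, finds at least $(1-\varepsilon)\,\nu(G)$ pairwise vertex-disjoint odd cycles in $G$.
\end{theorem}

The proof also covers edge-disjoint odd cycles, cycles through prescribed vertices, and non-null cycles in graphs labelled by a fixed finite abelian group (Theorem~\ref{thm:other}).

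Approximation schemes are known for packing arbitrary cycles in undirected planar graphs~\cite{FLRS}, and for packing only the face-minimal cycles of an uncrossable family~\cite{STV}.
The first result uses that a small packing number forces small treewidth, which is false for odd cycles because grids are bipartite.
The second uses Baker's layering technique~\cite{Baker}, which does not apply directly to long and deeply nested cycles.

We overcome this by replacing the graph with a metric.
For two faces $u,v$ of a connected plane graph, let $d(u,v)$ be the least number of vertices on a curve from $u$ to $v$ that meets the graph only in vertices.
A set \emph{separates} $u$ and $v$ if it contains exactly one of them.

\begin{theorem}\label{thm:metric}
Let $G$ be a connected plane graph.
Then $\nu(G)$ is the maximum size of a family $\cU$ of odd-cardinality sets of odd faces, repetitions allowed, such that any two odd faces $u,v$ are separated by at most $d(u,v)$ members.
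If $k$ is a positive integer and $\cU$ satisfies this condition only with $(1+\frac1{3k})\,d(u,v)$ in place of $d(u,v)$, then still $\nu(G)\ge(1-\frac1k)|\cU|$.
\end{theorem}

So $\nu$ depends only on the distances between the odd faces, and it changes little when these are slightly distorted.
The relation between odd cycles in planar graphs and $T$-cuts is classical~\cite{Seymour,KV,FHRV,KSS}.
The point of Theorem~\ref{thm:metric} is that for \emph{vertex}-disjoint cycles it holds without any loss.

Together with a theorem of Korach and Penn~\cite{KP}, this yields $\tau\le\nu+t/2-1$ for connected plane graphs with $t>0$ odd faces (Corollary~\ref{cor:additive}).
We do not settle whether $\tau\le2\nu$ holds in all planar graphs, as its edge version does~\cite{KV}.

\medskip
Section~\ref{sec:prelim} fixes notation and lists the results that we use.
Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:metric}, starting with an outline in Section~\ref{sec:outline}.
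Two lemmata on clusters are deferred to Section~\ref{sec:clusters}.
The further consequences are in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

Connected components can be treated separately, so let $G$ be a connected plane graph without loops.
We write $\cF(G)$ for its set of faces.
For $U\subseteq\cF(G)$, let $\partial U$ be the set of edges that have a face of $U$ on exactly one side.
This edge set is Eulerian.
A face $u$ is \emph{odd} if $|\partial\{u\}|$ is odd, and $\fodd$ is the set of odd faces.

For a set $T$, we call a set $U$ \emph{$T$-odd} if $|U\cap T|$ is odd, and \emph{$T$-even} otherwise.
For $T=\fodd$ we simply say \emph{odd} and \emph{even}.
Since $\partial U$ is the symmetric difference of the sets $\partial\{u\}$ with $u\in U$, the set $U$ is odd if and only if $|\partial U|$ is odd.
In particular, a cycle $C$ is odd if and only if the set $\inter(C)$ of faces inside $C$ is odd.
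We call $C$ \emph{$T$-odd} if $\inter(C)$ is.

\begin{definition}[Distances]
The \emph{vertex-face incidence graph} $\vf(G)$ has vertex set $V(G)\cup\cF(G)$ and an edge of length $\frac12$ between each face and each vertex on its boundary.
Its shortest-path metric is denoted by $d$.
For $W\subseteq V(G)$, let $d_W$ be the distance in the subgraph induced by $W\cup\cF(G)$.
\end{definition}

On faces, $d$ is the integer-valued metric from the introduction.
Drawing the edges of $\vf(G)$ inside the faces of $G$ shows that $G\cup\vf(G)$ is planar.

\begin{definition}[Separating and splitting]
Families of sets may contain repetitions.
For a family $\cU$, let $s_\cU(u,v)$ be the number of members that separate $u$ and $v$.
A set of faces \emph{splits} a vertex $x$ if it separates two faces incident with $x$.
For $W\subseteq V(G)$, a family of cycles is \emph{$W$-disjoint} if no vertex of $W$ lies on two of them.
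\end{definition}

The function $s_\cU$ satisfies the triangle inequality.
A set $U$ splits $x$ if and only if $x$ is incident with an edge of $\partial U$.
Unions, intersections and differences of sets that do not split $x$ do not split $x$ either.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[label=(\alph*)]
\item If $\cU$ consists of the sets $\inter(C)$ for a $W$-disjoint family of cycles $C$, then $s_\cU(u,v)\le d_W(u,v)$ for all faces $u,v$.
\item Let $\cU$ be a family of odd sets of faces with $s_\cU(u,v)\le1$ whenever $u$ and $v$ share a vertex. Then we can find $|\cU|$ vertex-disjoint odd cycles in polynomial time.
\item If $J$ is an odd cycle transversal, then every set of faces that splits no vertex of $J$ is even.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Two faces incident with $x\in W$ can only be separated by the interior of a cycle through $x$, and there is at most one such cycle in the family.
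Now apply the triangle inequality.

(b) For each $U\in\cU$ the set $\partial U$ contains an odd cycle, so it suffices to show that no vertex $x$ is split by two members $U,U'$.
Suppose otherwise, and let $u,v$ be faces at $x$ that are separated by $U$.
Then $U'$ does not separate them, so it separates some face $w$ at $x$ from both.
But $U$ separates $w$ from $u$ or from $v$, a contradiction.

(c) If $U$ is odd, then $\partial U$ contains an odd cycle, and $U$ splits every vertex of this cycle.
\end{proof}

The proof of Theorem~\ref{thm:main} uses the following three results.

\begin{theorem}[Puhlmann, Schlomberg~\cite{PS}]\label{thm:PS}
Given a planar graph $G$, an odd cycle transversal of size at most $4\nu(G)$ can be computed in polynomial time.
\end{theorem}

\begin{theorem}[Klein~\cite{Klein}]\label{thm:Klein}
For every $\delta>0$ there are a constant $c_\delta$ and a polynomial-time algorithm for the following task.
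Given a connected planar graph with nonnegative edge lengths and a vertex set $K$, find a subgraph that preserves all distances between vertices of $K$ up to a factor $1+\delta$ and whose total length is at most $c_\delta$ times that of a shortest Steiner tree for $K$.
\end{theorem}

\begin{theorem}[Bodlaender~\cite{Bod96,Bod98}]\label{thm:Bod}
A $p$-outerplanar graph has treewidth at most $3p-1$.
For fixed $p$, a tree decomposition of this width can be found in polynomial time.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{High-level outline}\label{sec:outline}

We start with a transversal $J$ of size at most $4\nu$.
It is then enough to find a packing that is optimal up to a small fraction of $|J|$.

Suppose first that $J$ can be connected by a tree of length $O(|J|)$ in $\vf(G)$.
Then we follow Klein's framework of spanner, layering and dynamic program~\cite{Klein}.
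We choose a vertex set $W$ such that $d_W$ approximates $d$ on the odd faces, and we allow the cycles to overlap outside $W$.
The relaxed problem can be solved almost optimally.
Its solution violates the distance condition of Theorem~\ref{thm:metric} only slightly, so it can be turned into a true packing.

In general we partition $J$ into clusters that have short trees, and treat each cluster on its own.
This step is modelled on the prize-collecting clustering of Bateni, Hajiaghayi and Marx~\cite{BHM}.
Unlike Steiner forests, however, packings for different clusters can obstruct each other.
We therefore use a second, finer clustering to confine each solution to a region near its cluster.
These regions are so small that contracting them hardly changes the distances that matter to the earlier clusters.
Hence the cycles of the earlier clusters can be routed around them.

\subsection{Detailed proof}

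The first lemma turns a family of sets that nearly respects the distances on a subset into one that respects them everywhere.
It combines standard uncrossing with the well-known fact that nonexpansive maps into trees can be extended.

\begin{lemma}\label{lem:extend}
Let $D$ be an integer-valued pseudometric on a finite set $\Omega$, let $T\subseteq Y\subseteq\Omega$ with $|T|$ even, and let $k$ be a positive integer.
Let $\cU$ be a family of $T$-odd subsets of $Y$ with
\[s_\cU(u,v)\le\Bigl(1+\frac1{3k}\Bigr)D(u,v)\qquad\text{for all }u,v\in Y.\]
Then we can compute in polynomial time a family $\cU'$ of $T$-odd subsets of $\Omega$ with $s_{\cU'}\le D$ on $\Omega$ and $|\cU'|\ge(1-\frac1k)|\cU|$.
If $s_\cU\le D$ on $Y$, we can achieve $|\cU'|=|\cU|$.
\end{lemma}
\begin{proof}
We may assume that $\cU$ is nonempty.
Fix $u_0\in Y$ and replace each member containing $u_0$ by its complement in $Y$, which is again $T$-odd.
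Suppose that two members $U,U'$ intersect and neither contains the other.
If $U\cap U'$ is $T$-odd, replace them by $U\cap U'$ and $U\cup U'$.
Otherwise replace them by $U\setminus U'$ and $U'\setminus U$.
The new sets are $T$-odd, no value of $s_\cU$ increases, and at least one decreases.
So after at most $|\cU||Y|^2$ steps the family is laminar.

Represent it by a rooted tree and a map $\pi$ from $Y$ to the nodes.
Each member corresponds to one edge and consists of the points that are mapped below this edge.
Thus $s_\cU(u,v)$ is the distance between $\pi(u)$ and $\pi(v)$.

If $s_\cU\le D$ on $Y$, we keep this tree.
Otherwise we group the edges by their depth modulo $k$ and contract a smallest of the $k$ groups.
We claim that afterwards the distance between $\pi(u)$ and $\pi(v)$ is at most $D(u,v)$ for all $u,v\in Y$.
Let $s=s_\cU(u,v)$, and assume $s>D(u,v)$, since otherwise there is nothing to show.
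By integrality $D(u,v)/(3k)\ge1$, so $s>3k$.
The path from $\pi(u)$ to $\pi(v)$ consists of two vertical paths and hence loses at least $s/k-2$ edges.
Its new length is at most
\[s-\frac sk+2\le\Bigl(1-\frac1{3k}\Bigr)s\le D(u,v).\]

Now extend $\pi$ to $\Omega$, one point $z$ at a time.
For every $u$ that is already mapped, consider the nodes at distance at most $D(u,z)$ from $\pi(u)$.
These sets are subtrees.
Any two of them share a node, by the triangle inequality and because the radii are integers.
By the Helly property of subtrees, all of them share a node, which we choose as $\pi(z)$.

Finally, for each edge of the tree, let $\cU'$ contain the set of points of $\Omega$ that are mapped below it.
This set meets $Y$ in a member of the laminar family, so it is $T$-odd.
The value $s_{\cU'}(u,v)$ is the distance between $\pi(u)$ and $\pi(v)$, which is at most $D(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
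For a packing of odd cycles $C$, the sets $\inter(C)\cap\fodd$ form a family as required, by Proposition~\ref{prop:basic}(a).
Conversely, given $\cU$, apply Lemma~\ref{lem:extend} with $\Omega=\cF(G)$, $Y=T=\fodd$ and $D=d$, and then Proposition~\ref{prop:basic}(b).
\end{proof}

The next two lemmata construct clusters and solve the problem for a single cluster.
Their proofs are in Section~\ref{sec:clusters}.
By a tree on a subset of a metric space we mean a spanning tree of the complete graph on this subset, with the distances as edge lengths.

\begin{lemma}\label{lem:cluster}
Given a finite metric space $(Y,d)$ and $L>0$, we can compute in polynomial time sets $S_x,A_x\subseteq Y$ with $x\in S_x\cap A_x$, for all $x\in Y$, such that the following hold for all $x,y,z\in Y$.
\begin{enumerate}[label=(\roman*)]
\item At most $d(y,z)/L$ members of the family $(S_w)_{w\in Y}$ separate $y$ and $z$.
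\item There is a tree on $A_y$ of length at most $4L|A_y|$.
\item If $S_x\cap A_y\neq\emptyset$, then $x\in A_y$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:single}
Fix $\Lambda>0$ and $\delta,\eta\in(0,1)$.
Let $K\subseteq V(G)$ be a nonempty set that has a tree of $d$-length at most $\Lambda|K|$.
Let $X$ be the set of faces incident with a vertex of $K$.
Let $T\subseteq X$ be such that every subset of $X$ that splits no vertex of $K$ is $T$-even.
Then we can compute in polynomial time a family $\cQ$ of $T$-odd cycles such that
\begin{enumerate}[label=(\roman*)]
\item $\cQ$ is $K$-disjoint,
\item any $u,v\in X$ are separated by at most $(1+\delta)\,d(u,v)$ of the sets $\inter(C)$, $C\in\cQ$, and
\item $|\cQ|\ge|\cP|-\eta|K|$ for every family $\cP$ of vertex-disjoint $T$-odd cycles.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the constants
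\[k=\lceil2/\varepsilon\rceil,\qquad\eta=\frac1{4k},\qquad\delta=\frac1{12k},\qquad L=\frac2\delta,\qquad\lambda=21L+\frac{20L}\delta.\]
We may assume that $G$ is not bipartite.
Compute an odd cycle transversal $J$ with $|J|\le4\nu$ by Theorem~\ref{thm:PS}.

\medskip\noindent\textbf{Step 1: Partition the transversal.}
Apply Lemma~\ref{lem:cluster} to $(J,d)$ with parameter $\lambda$, and let $K_1=A_y$ for an arbitrary $y\in J$.
Repeat this with $J\setminus K_1$, and so on, until $J$ is partitioned into clusters $K_1,\dots,K_m$.
Each $K_i$ has a tree of length at most $4\lambda|K_i|$.
Moreover:
\begin{equation}\label{eq:far}
\parbox{0.82\textwidth}{A walk in $\vf(G)$ that starts in $K_i$ and visits $a$ distinct vertices of $K_{i+1}\cup\dots\cup K_m$ has length at least $\lambda a$.}
\end{equation}
To see this, list the initial vertex and these $a$ vertices in the order in which they are visited.
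Consider the $i$-th application of Lemma~\ref{lem:cluster}.
For each of the $a$ vertices $x$, the set $S_x$ contains $x$ and, by (iii), is disjoint from $K_i$.
So it separates two consecutive entries of the list, and \eqref{eq:far} follows from (i).

Let $X_i$ be the set of faces incident with a vertex of $K_i$, and let $T_i=X_i\cap\fodd$.
The sets $X_i$ are pairwise disjoint by \eqref{eq:far}.
Thus a subset of $X_i$ splits no vertex of $J\setminus K_i$, and Proposition~\ref{prop:basic}(c) gives:
\begin{equation}\label{eq:even}
\text{Every subset of $X_i$ that splits no vertex of $K_i$ is even.}
\end{equation}
In particular $|T_i|$ is even.
Every odd face is incident with a vertex of $J$, so the sets $T_i$ partition $\fodd$.

\medskip\noindent\textbf{Step 2: Solve each cluster.}
Apply Lemma~\ref{lem:single} to $K_i$ and $T_i$ with $\Lambda=4\lambda$, and let $\cQ_i$ be the result.
Each cycle of a maximum odd cycle packing is $T_i$-odd for at least one $i$.
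Assigning it to one such $i$ shows that
\begin{equation}\label{eq:size}
\sum_{i=1}^m|\cQ_i|\ge\nu-\eta|J|\ge\Bigl(1-\frac1k\Bigr)\nu.
\end{equation}

\medskip\noindent\textbf{Step 3: Localize the solutions.}
Apply Lemma~\ref{lem:cluster} to each $(K_i,d)$, now with the smaller parameter $L$.
From here on, $S_x$ and $A_x$ for $x\in K_i$ denote the resulting subsets of $K_i$.
For $y\in K_i$, let $h(y)$ be the number of $x\in K_i$ with $y\in S_x$.
By Lemma~\ref{lem:cluster}(iii),
\[1\le h(y)\le|A_y|.\]

Let $X(x)$ be the set of faces incident with a vertex of $S_x$.
Two vertices of $K_i$ on a common face have distance $1<L$, so no $S_x$ separates them.
Hence, if a face $u$ is incident with $y\in K_i$, then $u\in X(x)$ if and only if $y\in S_x$.
This has three consequences.
\begin{itemize}
\item The sets $X(x)$ split no vertex of $K_i$.
\item The face $u$ lies in exactly $h(u):=h(y)$ of these sets.
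\item Two distinct faces $u,v\in X_i$ are separated by at most $(d(u,v)+1)/L\le\delta\,d(u,v)$ of them.
\end{itemize}

Let $C\in\cQ_i$, and let $x_1,\dots,x_t$ be its vertices in $K_i$.
Partition the odd set $U=\inter(C)\cap X_i$ into
\[U_j=\bigl(U\cap X(x_j)\bigr)\setminus\bigl(X(x_1)\cup\dots\cup X(x_{j-1})\bigr)\qquad(j=1,\dots,t)\]
and the remainder $U_0$.
No face of $U_0$ is incident with any $x_j$.
The other vertices of $K_i$ are split neither by $U$ nor by any $X(x_j)$.
So $U_0$ is even by \eqref{eq:even}, and some $U_j$ with $j\ge1$ is odd.
Choose one such set for each $C\in\cQ_i$, and call the resulting family $\cU_i$.

If the set chosen for $C$ separates two faces of $X_i$, then so does $\inter(C)$ or one of the sets $X(x_j)$.
Also, the chosen set is contained in some $X(x_j)$.
As $\cQ_i$ is $K_i$-disjoint, each $x\in K_i$ occurs for at most one cycle.
Therefore, for all $u,v\in X_i$,
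\begin{equation}\label{eq:local}
s_{\cU_i}(u,v)\le(1+2\delta)\,d(u,v)\qquad\text{and}\qquad s_{\cU_i}(u,v)\le h(u)+h(v).
\end{equation}

\medskip\noindent\textbf{Step 4: Reserve regions.}
For $i=1,\dots,m$ and $y\in J$ define
\begin{align*}
R_i&=\{u\in\cF(G):d(u,y)\le h(y)\text{ for some }y\in K_i\},\\
B(y)&=\{u\in\cF(G):d(u,y)\le h(y)+1\}.
\end{align*}
We first observe that
\begin{equation}\label{eq:avoid}
R_i\cap X_j=\emptyset\qquad\text{for }j<i.
\end{equation}
Otherwise there is a walk of length at most $\frac12+h(y)$ from $K_j$ to some $y\in K_i$.
Continue it around the tree on $A_y$.
The resulting walk visits all of $A_y$ and has length at most $(8L+2)|A_y|<\lambda|A_y|$, contradicting \eqref{eq:far}.

Let $d_i$ be the shortest-path pseudometric on $\cF(G)$ given by two kinds of moves.
A \emph{step} between two faces with a common vertex costs $1$.
A \emph{jump} between two faces of the same set $B(y)$, where $y\in K_{i+1}\cup\dots\cup K_m$, costs $0$.
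We claim that
\begin{equation}\label{eq:distort}
d(u,v)\le(1+\delta)\,d_i(u,v)\qquad\text{for all }u\in X_i\text{ and }v\in\cF(G).
\end{equation}

Scan the sets $A_y$ with $y\in K_{i+1}\cup\dots\cup K_m$ in order of nonincreasing size, and keep each one that is disjoint from those kept before.
For a kept set $A$, let $N(A)$ consist of the faces at distance at most $(4L+2)|A|$ from $A$.
Each $A_y$ meets a kept set $A$ with $|A|\ge|A_y|$.
Then $B(y)\subseteq N(A)$, because $h(y)+1\le2|A_y|$ and $A_y$ has diameter at most $4L|A_y|$.

So there is a route from $u$ to $v$ that consists of at most $\ell:=d_i(u,v)$ steps and of jumps inside sets $N(A)$.
If it contains two jumps for the same $A$, we replace them and everything in between by a single jump.
Thus we may assume that each $A$ is used at most once.
Replace the jump for $A$ by a walk in $\vf(G)$ that goes to $A$, visits all of $A$ along its tree, and continues to the target of the jump.
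This walk has length at most
\[2(4L+2)|A|+8L|A|\le20L|A|.\]
Let $a$ be the total size of the sets $A$ that were used.
We obtain a walk from $u$ to $v$ of length at most $\ell+20La$ that visits $a$ distinct vertices of later clusters.
If $a=0$, we are done.
Otherwise, since $u$ has distance $\frac12$ from $K_i$, \eqref{eq:far} gives $\frac12+\ell+20La\ge\lambda a$.
Hence $\ell\ge(\lambda-21L)a=20La/\delta$, so the walk has length at most $(1+\delta)\ell$.
This proves \eqref{eq:distort}.

\medskip\noindent\textbf{Step 5: Combine the solutions.}
Define $D_i$ like $d_i$, but allow in addition free jumps between any two faces outside $R_i$.
Let $u,v\in X_i$, and consider a route from $u$ to $v$ of cost $D_i(u,v)$.
If it uses none of the new jumps, then $d(u,v)\le(1+\delta)D_i(u,v)$ by \eqref{eq:distort}.

Otherwise let $w$ be the first face on the route that is outside $R_i$, and let $y\in K_i$ be incident with $u$.
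Distances between faces and vertices are odd multiples of $\frac12$, so $d(w,y)\ge h(y)+\frac12$ and thus $d(u,w)\ge h(u)$.
By \eqref{eq:distort}, the part of the route from $u$ to $w$ costs at least $h(u)/(1+\delta)$.
In the same way, the part from the last face outside $R_i$ to $v$ costs at least $h(v)/(1+\delta)$.
Hence $h(u)+h(v)\le(1+\delta)D_i(u,v)$.

In both cases \eqref{eq:local} yields
\[s_{\cU_i}(u,v)\le(1+2\delta)(1+\delta)D_i(u,v)\le\Bigl(1+\frac1{3k}\Bigr)D_i(u,v).\]
So Lemma~\ref{lem:extend}, with $\Omega=\cF(G)$, $Y=X_i$, $T=T_i$ and $D=D_i$, gives a family $\cU_i'$ of $T_i$-odd sets of faces with
\[s_{\cU_i'}\le D_i\qquad\text{and}\qquad|\cU_i'|\ge\Bigl(1-\frac1k\Bigr)|\cQ_i|.\]
No member separates two faces outside $R_i$.
By taking complements we may therefore assume that all members are subsets of $R_i$.

Let $\cU$ be the union of the families $\cU_1',\dots,\cU_m'$.
We verify the two hypotheses of Proposition~\ref{prop:basic}(b).

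First, every $U\in\cU_i'$ is odd.
Indeed, $U\cap X_i$ is odd, and for $j<i$ the set $U\cap X_j$ is empty by \eqref{eq:avoid}.
For $j>i$ and $y\in K_j$, all faces at $y$ lie in $B(y)$ and so have $D_i$-distance $0$ from each other.
Thus $U\cap X_j$ splits no vertex of $K_j$, and it is even by \eqref{eq:even}.

Second, let $u$ and $v$ be faces with a common vertex that are separated by some member of $\cU$.
Let $i$ be the largest index for which a member of $\cU_i'$ separates them.
Only one member of $\cU_i'$ does so, as $D_i(u,v)\le1$.
One of the two faces lies in $R_i$, so both lie in $B(y)$ for some $y\in K_i$.
Hence $D_j(u,v)=0$ for all $j<i$, and $s_\cU(u,v)=1$.

By Proposition~\ref{prop:basic}(b) and \eqref{eq:size}, we obtain
\[|\cU|\ge\Bigl(1-\frac1k\Bigr)^2\nu\ge(1-\varepsilon)\,\nu\]
vertex-disjoint odd cycles.
For fixed $\varepsilon$, all five steps take polynomial time.
\end{proof}

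\section{Constructing and solving clusters}\label{sec:clusters}

It remains to prove Lemmata~\ref{lem:cluster} and~\ref{lem:single}.
The first is a discrete version of the moat-growing and pruning argument of Goemans and Williamson~\cite{GW95}, in which every point has its own budget as in~\cite{BHM}.

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
We maintain a forest $H$ on $Y$, initially without edges, and call the vertex sets of its components \emph{parts}.
Let $h(y)$ be the number of sets $S_x$ defined so far that contain $y$.
Until all sets $S_x$ are defined, we repeat the following round.
\begin{enumerate}
\item While there are $y,z$ in different parts with $d(y,z)<L(h(y)+h(z)+2)$, add the edge $yz$ to $H$.
\item Call a part \emph{active} if it contains a point $x$ for which $S_x$ is undefined. In each active part choose one such $x$, and let $S_x$ be this part.
\end{enumerate}
There are at most $|Y|$ rounds.
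Let $s(y,z)$ be the final number of sets $S_x$ that separate $y$ and $z$.

For (i), consider the last round in which a set separating $y$ and $z$ is defined.
After its first stage, $y$ and $z$ lie in different parts, so $h(y)+h(z)+2\le d(y,z)/L$.
The second stage raises $h(y)+h(z)$ by at most $2$, and afterwards $s(y,z)\le h(y)+h(z)$.
This proves (i).

When an edge $yz$ is added, every existing set that contains $y$ or $z$ separates them.
Therefore
\begin{equation}\label{eq:edge}
d(y,z)\le L\,(s(y,z)+2)\qquad\text{for every edge $yz$ of $H$.}
\end{equation}

Call a set $A\subseteq Y$ \emph{closed} if it induces a subtree of the final forest $H$ and contains every $x$ with $S_x\cap A\neq\emptyset$.
The final parts are closed, and so is every nonempty intersection of closed sets.
Let $A_y$ be the smallest closed set containing $y$.
It can be found by starting from $\{y\}$ and repeatedly adding the path in $H$ to a point that is required but missing.
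Then (iii) holds by definition.

To prove (ii), write $A=A_y$, and let $\deg(S)$ be the number of edges of $H[A]$ with exactly one end in $S$.
Fix a round and consider the parts during its second stage.
Contracting their intersections with $A$ turns $H[A]$ into a tree, say with $a$ active and $b$ inactive nodes.

An inactive part $Z$ that meets $A$ and does not contain $y$ has $\deg(Z)\ge2$.
Indeed, otherwise $A\setminus Z$ would induce a subtree containing $y$.
It would also be closed, since for each $x\in Z$ the set $S_x$ was defined in an earlier round and is contained in $Z$.
This contradicts the minimality of $A$.

So the degrees of the active nodes sum to at most $2(a+b-1)-2(b-1)=2a$.
Each active part that meets $A$ becomes the set $S_x$ of some $x$, and $x\in A$ by closedness.
Summing over all rounds gives $\sum_{x\in Y}\deg(S_x)\le2|A|$.
By \eqref{eq:edge}, the length of $H[A]$ is at most $L(2|A|+2|A|)$.
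\end{proof}

For Lemma~\ref{lem:single} we need a dynamic program in which some vertices can be used by arbitrarily many cycles.
Given an edge set $\Sigma$, we call a trail or cycle \emph{$\Sigma$-negative} if it contains an odd number of edges of $\Sigma$.

\begin{lemma}\label{lem:dp}
Let $H$ be a loopless multigraph with a given tree decomposition of fixed width $t$, and let $\Sigma\subseteq E(H)$ and $W\subseteq V(H)$.
Then a largest family of $\Sigma$-negative cycles that is edge-disjoint and $W$-disjoint can be found in polynomial time.
\end{lemma}
\begin{proof}
Use a nice tree decomposition in which each edge is introduced once and the root bag is empty.
A \emph{partial solution} at a node is a family of edge-disjoint trails in the graph introduced so far, with two properties.
Each trail is either closed and $\Sigma$-negative, or it has two distinct ends in the bag.
Each vertex of $W$ has degree at most $2$ in the union of the trails.

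The \emph{class} of an open trail consists of its ends and the parity of its number of edges from $\Sigma$.
The \emph{type} of a partial solution records the number of open trails in each class and the degrees of the vertices of $W$ in the bag.
There are $(|E(H)|+2)^{O(t^2)}$ types.
For each type we store, among the partial solutions generated, one with the most closed trails.

Partial solutions are generated as follows, and discarded if they violate a degree bound.
Introducing a vertex changes nothing.
When an edge is introduced, it may be added as a new trail.
At a join node we take the union of two partial solutions.
When a vertex $v$ is forgotten, we group all open trails ending in $v$ into pairs and concatenate each pair, requiring that every closed trail formed in this way is $\Sigma$-negative.
The outcome depends only on how many pairs are formed from each two classes, so there are $(|E(H)|+2)^{O(t^2)}$ choices.

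At the root, each of the closed trails contains a $\Sigma$-negative cycle, and these cycles are edge-disjoint and $W$-disjoint.
Conversely, take an optimum family and, at each node, cut its cycles at the vertices of the bag.
The pieces that lie in the graph introduced so far form a partial solution, where a cycle with at most one vertex in the bag counts as a closed trail.
These partial solutions arise from each other by the operations above.
So the dynamic program finds an optimum.
\end{proof}

We also need that disjoint cycles visit only few of the cells around a given vertex set.
The proof is an instance of the sampling method of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:cells}
Let $K\subseteq V(G)$ be nonempty, let $r$ be a positive integer, and let $W_1=\{w\in V(G):d(w,K)\le r\}$.
Fix a shortest-path forest in $\vf(G)$ with root set $K$, and let $y(w)$ be the root of $w$.
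If $\cP$ is a family of at most $|K|$ vertex-disjoint cycles, then there are at most $13(r+1)|K|$ distinct pairs $(C,y(w))$ with $C\in\cP$ and $w\in V(C)\cap W_1$.
\end{lemma}
\begin{proof}
At most $|K|$ of the pairs $(C,y)$ satisfy $y\in V(C)$.
For each other pair, choose $w\in V(C)\cap W_1$ with $y(w)=y$ as close to $y$ as possible.
Apart from $w$, the forest path from $w$ to $y$ contains at most $r$ vertices of $G$, none of which lies on $C$.

Sample each cycle of $\cP$ independently with probability $q=1/(r+1)$.
Say that the pair \emph{survives} if $C$ is sampled and no sampled cycle contains one of these at most $r$ vertices.
This happens with probability at least $q(1-q)^r\ge q/3$.

In the planar graph $G\cup\vf(G)$, contract each sampled cycle.
For each $y\in K$ that is not on a sampled cycle, also contract the subtree of those nodes whose forest path leads to $y$ and avoids all sampled cycles.
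The contracted sets are disjoint, and the surviving pairs give distinct edges of a simple bipartite planar graph on at most $2|K|$ vertices.
So at most $4|K|$ pairs survive.
Taking expectations shows that there are at most $12(r+1)|K|$ pairs with $y\notin V(C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We first express $T$-oddness by an edge set.
Consider the graph on $X$ formed by the duals of the edges incident with $K$.
None of its components splits a vertex of $K$, so each of them is $T$-even.
Hence this graph contains a $T$-join.
Let $\Sigma$ be the corresponding set of edges of $G$.
Then $|\partial\{u\}\cap\Sigma|$ is odd precisely for $u\in T$, so a cycle is $T$-odd if and only if it is $\Sigma$-negative.

\medskip\noindent\textbf{The relaxed problem.}
Apply Theorem~\ref{thm:Klein} to $\vf(G)$ and $K$ with parameter $\delta/2$.
Let $W_0$ be the set of vertices of $G$ that are incident with an edge of the resulting subgraph.
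Then $|W_0|\le2c_{\delta/2}\Lambda|K|$.
Put
\[r=\lceil6/\delta\rceil,\qquad W_1=\{w\in V(G):d(w,K)\le r\},\qquad W=W_0\cup W_1.\]

We claim that $d_W(u,v)\le(1+\delta)\,d(u,v)$ for all $u,v\in X$.
If $d(u,v)\le r$, then all vertices of $G$ on a shortest path from $u$ to $v$ lie in $W_1$.
Otherwise we go from $u$ to an incident vertex of $K$, through Klein's subgraph to a vertex of $K$ incident with $v$, and then to $v$.
This gives
\[d_W(u,v)\le1+\Bigl(1+\frac\delta2\Bigr)(d(u,v)+1)\le(1+\delta)\,d(u,v).\]
By Proposition~\ref{prop:basic}(a), every $W$-disjoint family of cycles therefore satisfies (i) and (ii).

Let $G'$ arise from $G$ by contracting each component of $G-W$ to a single vertex and deleting loops.
Every edge of $G'$ has an end in $W$, so $W$-disjoint cycles in $G'$ are edge-disjoint.
All edges of $\Sigma$ are still present.
A $\Sigma$-negative cycle of $G'$ lifts to a $\Sigma$-negative cycle of $G$ with the same vertices in $W$.
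Conversely, a $\Sigma$-negative cycle of $G$ becomes a closed trail in $G'$ that contains a $\Sigma$-negative cycle.

\medskip\noindent\textbf{Layering.}
Fix a vertex on the outer face of $G'$, and let $\lev(v)$ be the distance of $v\in V(G')$ from it in $\vf(G')$.
This is an integer, and the levels of two vertices on a common face of $G'$ differ by at most $1$.
Let
\[c=2c_{\delta/2}\Lambda+13(r+1)(2r+1)\qquad\text{and}\qquad p=\lceil2c/\eta\rceil.\]
For $j=0,\dots,p-1$, obtain $G'_j$ from $G'$ by deleting all vertices of $W$ whose level is congruent to $j$ or $j+1$ modulo $p$.

Since every edge has an end in $W$, no edge of $G'_j$ joins levels $\ell$ and $\ell+1$ with $\ell\equiv j$.
So each component of $G'_j$ lies in $p$ consecutive levels and is $p$-outerplanar.
By Theorem~\ref{thm:Bod} and Lemma~\ref{lem:dp}, we can compute a largest $W$-disjoint family of $\Sigma$-negative cycles in each $G'_j$.
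Let $\cQ$ be the lift to $G$ of the largest of these $p$ families.

\medskip\noindent\textbf{The size of $\cQ$.}
Let $\cP$ be a family of vertex-disjoint $T$-odd cycles of $G$.
For each $C\in\cP$, the set $\inter(C)\cap X$ is $T$-odd and hence splits a vertex of $K$.
This vertex lies on $C$, so $|\cP|\le|K|$.

Let $n(C)$ be the number of distinct levels of vertices in $V(C)\cap W$.
Two vertices of $W$ on a common face of $G$ also lie on a common face of $G'$.
For $w\in W_1$, all vertices of $G$ on the forest path of Lemma~\ref{lem:cells} from $w$ to $y(w)$ belong to $W_1$.
Thus $|\lev(w)-\lev(y(w))|\le r$, and each pair $(C,y)$ accounts for at most $2r+1$ levels.
Each vertex of $W_0$ lies on at most one cycle of $\cP$.
Lemma~\ref{lem:cells} now gives
\[\sum_{C\in\cP}n(C)\le|W_0|+13(r+1)(2r+1)|K|\le c|K|.\]

A cycle $C$ contains a deleted vertex for at most $2n(C)$ values of $j$.
So for some $j$, at most $2c|K|/p\le\eta|K|$ cycles of $\cP$ contain a deleted vertex.
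The other cycles yield a $W$-disjoint family of $\Sigma$-negative cycles in $G'_j$.
This proves (iii).
\end{proof}

\section{Further consequences}\label{sec:further}

Let the edges of a graph be oriented and labelled by elements of an abelian group $\Gamma$.
A cycle, not necessarily directed, is \emph{non-null} if the sum of its labels is nonzero, where edges traversed backwards count negatively.
Odd cycles are the case in which $\Gamma=\mathbb{Z}_2$ and all labels are $1$.

\begin{theorem}\label{thm:other}
In planar graphs there are polynomial-time approximation schemes for finding the maximum number of vertex-disjoint cycles, and of edge-disjoint cycles, in each of the following families:
\begin{enumerate}[label=(\alph*)]
\item the non-null cycles, for a fixed finite abelian group $\Gamma$;
\item the cycles that contain an edge of a given set $E_0$, and in particular the cycles that meet a given vertex set.
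\end{enumerate}
\end{theorem}
\begin{proof}
Family (b) consists of the non-null cycles for $\Gamma=\mathbb{Z}_2^{E_0}$, where each edge of $E_0$ is labelled by its unit vector and all other edges by $0$.
In both cases let $g(u)$ be the sum of the labels along the boundary of the face $u$, traversed with $u$ on the left, and let $g(U)=\sum_{u\in U}g(u)$.
Then $g(\cF(G))=0$, and a cycle $C$ is non-null if and only if $g(\inter(C))\neq0$.

For vertex-disjoint cycles we repeat the proof of Theorem~\ref{thm:main}.
We read ``$U$ is odd'' as $g(U)\neq0$, and ``$U$ is $T_i$-odd'' as $g(U\cap X_i)\neq0$.
Apart from the additivity of $g$, the proof uses parity in four places.

\emph{The transversal.}
Both families are uncrossable in the sense of Goemans and Williamson~\cite{GW98}.
Indeed, suppose that two non-null cycles are each divided into two paths between the same two vertices, with sums $p_1\neq p_1'$ and $p_2\neq p_2'$.
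After possibly exchanging $p_1$ and $p_1'$, we have $p_1\neq p_2$ and $p_1'\neq p_2'$, so both recombined closed walks contain non-null cycles.
For uncrossable families in planar graphs, $\tau\le8.38\,\nu$~\cite{Sch}, and a minimum transversal can be approximated within a factor $2.4$~\cite{BY}.
The oracle needed for this is available, since an edge lies on a non-null cycle if and only if its block contains one.
So we can find $J$ with $|J|\le21\nu$, and we take $\eta=1/(21k)$.

\emph{Proposition~\ref{prop:basic}.}
Oriented with $U$ on the left, $\partial U$ decomposes into cycles whose sums add up to $g(U)$.
If $g(U)\neq0$, one of them is non-null.

\emph{Lemma~\ref{lem:extend}.}
Let $g(U)\neq0\neq g(U')$.
If $g(U\cap U')=0$ or $g(U\cup U')=0$, then both $g(U\setminus U')$ and $g(U'\setminus U)$ are nonzero.
So one of the two uncrossing steps is always available.

\emph{Lemma~\ref{lem:single}.}
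In case (a), replace $\Sigma$ by a labelling that vanishes on all edges not incident with $K$ and has face sums $g$ on $X$ and $0$ elsewhere.
It exists because each component of the dual graph on $X$ used in the proof has $g$-value $0$.
In Lemma~\ref{lem:dp}, the class of a trail records its sum in $\Gamma$.
In case (b), $g(X)=0$ implies that each edge of $E_0$ has a face of $X$ on both sides or on neither.
Let $\Sigma$ consist of the edges of the first kind.
Their ends lie in $W_1$, so they are present in $G'$.
A cycle $C$ satisfies $g(\inter(C)\cap X)\neq0$ if and only if it contains an edge of $\Sigma$.
In Lemma~\ref{lem:dp}, the class of a trail records whether it contains such an edge.

The edge-disjoint problem reduces to the vertex-disjoint one.
Replace each vertex $v$ by a $\deg(v)\times\deg(v)$ grid with all labels $0$, and attach the edges at $v$ to the top row in their cyclic order.
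The new graph is planar.
Vertex-disjoint non-null cycles in it project to edge-disjoint closed trails, each of which contains a non-null cycle.
Conversely, an uncrossable family has a maximum edge-disjoint packing whose interiors are laminar~\cite{STV}.
Such a packing pairs edges at each vertex without crossings, and these pairs can be joined by disjoint paths in the grid.
\end{proof}

Finally, Theorem~\ref{thm:metric} gives an Erd\H{o}s-P\'osa inequality with an additive error.
We use the following result of Korach and Penn~\cite{KP}.
Consider a graph with positive integer edge weights and a nonempty minimum-weight $T$-join of weight $\mu$ that has $q$ components.
Then there are $\mu-q+1$ $T$-cuts, repetitions allowed, such that no edge lies in more of them than its weight.

\begin{corollary}\label{cor:additive}
A connected plane graph with $t>0$ odd faces satisfies $\tau\le\nu+t/2-1$.
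\end{corollary}
\begin{proof}
Consider the complete graph on $T=\fodd$ with weights $d$, and a minimum-weight $T$-join of weight $\mu$.
It has at most $t/2$ components.
By the result of Korach and Penn and Theorem~\ref{thm:metric}, $\nu\ge\mu-t/2+1$.

For each edge of the join, choose a shortest path between its ends in $\vf(G)$.
These paths contain at most $\mu$ vertices of $G$ in total.
The interior of an odd cycle separates the ends of some edge of the join, so the cycle contains a vertex of the corresponding path.
Hence $\tau\le\mu$.
\end{proof}

Equality holds for $K_4$.
The corollary gives $\tau\le2\nu$ whenever $\nu\ge t/2-1$.
If the odd faces are pairwise vertex-disjoint, then $\nu\ge t$ and so $\tau<\frac32\nu$.

\end{document}
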